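# Singular Threefolds with a 3-dimensional Family of Plane Curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the integral non-degenerate threefolds of $\mathbb P^N$, $N\ge5$, with arbitrary singularities, that are covered by a family of dimension at least three of integral plane curves of degree $\ge2$. The conditions found are necessary and sufficient. This removes both the smoothness and the codimension hypothesis from a theorem of Mezzetti and Portelli. The list contains singular Fano threefolds, and threefolds whose hyperplane sections are Enriques surfaces.

## Introduction

An integral surface that spans at least a $\mathbb P^4$ and contains $\infty^2$ integral plane curves, other than lines, is a projection of the Veronese surface. This theorem of C. Segre [cS] requires neither smoothness nor a particular codimension. The corresponding problem in dimension three is to find the non-degenerate threefolds $X\subset\mathbb P^N$, $N\ge5$, with the following property.

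> **(P)** $X$ is covered by an irreducible family, of dimension at least $3$, of integral plane curves of degree $\ge2$.

Mezzetti [eM] showed that the curves are conics or cubics, unless their planes fill at most a fourfold. Mezzetti and Portelli [MP] solved the problem for smooth threefolds of $\mathbb P^5$: such a threefold lies on a quadric, or is the Bordiga or the Palatini scroll. Their proof uses the lists of smooth codimension two varieties with special adjunction behaviour, so it depends on both hypotheses. Neighbouring questions have been settled since (see [MP2], [jS]), but to our knowledge [MP] has remained the most general classification for (P).

Here we solve the problem for every $N\ge5$ and with no assumption on the singularities (Theorem 1.2). Apart from threefolds lying on a quadric of $\mathbb P^5$, or swept out by surfaces with $\infty^2$ plane curves, the answer consists of:

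- the projections of four kinds of Fano threefolds;
- certain scrolls over a plane or over a cubic surface;
- the projections of linear sections of the variety of symmetric $4\times4$ matrices of rank $\le2$;
- three families in $\mathbb P^5$ given by explicit pairs of cubic equations.

The focal method that we start from goes back to [cS] and was developed in [CS] and [eM]. The plan of computing the canonical degree of the curves and then applying adjunction is that of [MP]. We replace classical adjunction by the minimal model program for a threefold with a linear system of surfaces, as in Alexeev [vA] and Mella [mM]. The Fano models that arise are known from Campana–Flenner [CF]. The general threefolds with Enriques sections in our list come from those of Fano [gF], Bayle [lB] and Sano [tS]. The key point here is that the normal bundle of a smooth cubic of the family is stable, and that the adjoint bundle restricts to a non-trivial bundle of degree zero on the cubic.

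Section 1 contains the statements and the non-isolated cases. Sections 2 and 3 treat the normal sheaf and the minimal model. Sections 4, 5 and 6 deal with scrolls, smooth cubics and singular cubics. Section 7 proves the converse and treats smooth threefolds.

## 1.- Preliminaries and statement of the classification

We work over $\mathbb C$. Throughout, $X\subset\mathbb P^N$, $N\ge5$, is an integral non-degenerate threefold of degree $d$, and $g$ is the geometric genus of its general curve section. A *projection* is a linear projection that is birational onto its image. Its centre may be empty, and may meet the variety.

**Theorem 1.1.** *(i) (C. Segre [cS]) An integral surface with $\infty^2$ integral plane curves of degree $\ge2$ lies in a $\mathbb P^3$ or is a projection of the Veronese surface.*

*(ii) (B. Segre [bS], [eR]) A threefold covered by $\infty^3$ lines, or a fourfold covered by $\infty^3$ planes, is linear, is a quadric, or is swept out by $\infty^1$ linear spaces of codimension one.*

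*(iii) (Roth; see [MR]) If $N=5$, $d>4$, and the general surface or curve section of $X$ lies on a quadric, then so does $X$.*

We call $X$ a *scroll* if it is the birational image of $\mathbb P(\mathcal E)$ under a base point free system of tautological divisors, where $\mathcal E$ is a rank two bundle on a smooth projective surface $\Sigma$. The scroll is *of Bordiga type* if a birational morphism $\Sigma\to\mathbb P^2$ pushes $\det\mathcal E$ forward to $\mathcal O(4)$. It is *of Palatini type* if a birational morphism onto a cubic surface with at most Du Val singularities pushes $\det\mathcal E$ forward to $\mathcal O(2)$.

Let $R_\Gamma\subset X$ denote the ruled surface over a curve $\Gamma\subset\Sigma$. A scroll of either type is *admissible* if it is not a cone and $\Sigma$ contains a smooth curve $\Gamma$, general in its linear system, of one of the following kinds.

- **(A1)** $\Gamma$ is rational, $\Gamma^2=1$, and $\mathcal E|_\Gamma\simeq\mathcal O(2)^2$.
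- **(A2)** $\Gamma$ is rational, $\Gamma^2=1$, $\mathcal E|_\Gamma\simeq\mathcal O(1)\oplus\mathcal O(3)$, and $R_\Gamma$ is the projection of the normal scroll $S(1,3)$ from a point not coplanar with the directrix and a ruling.
- **(A3)** $\Gamma$ is elliptic, $\Gamma^2=2$, and $\deg\mathcal E|_\Gamma=5$.
- **(A4)** $\Gamma$ is elliptic and $\Gamma^2=3$. Either $\mathcal E$ has the form $L\oplus L$, $\deg L=3$, on $\infty^2$ smooth members of $|\Gamma|$, or $\mathcal E|_\Gamma$ is a sum of two line bundles of degree $3$ while $\mathcal E$ splits on no Zariski neighbourhood of $\Gamma$.

Let $\mathfrak S\subset\mathbb P^9$ be the variety of symmetric $4\times4$ matrices of rank $\le2$. It has dimension $6$ and degree $10$.

**Theorem 1.2.** *The threefold $X$ has property (P) if and only if it is of one of the following types.*

**(1)** *$X$ is swept out by surfaces each of which lies in a $\mathbb P^3$ or is a projection of the Veronese surface.*

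**(2)** *$N=5$, $X$ lies on a quadric, and $X$ is not a cone.*

**(3)** *$X$ is a projection of the smooth quintic del Pezzo threefold $V_5\subset\mathbb P^6$, or of one of the hypersurfaces*
$$Y_4\subset\mathbb P(1,1,1,2,2),\qquad Y_3\subset\mathbb P(1,1,1,1,2),\qquad Y_2\subset\mathbb P^4,$$
*embedded by $\mathcal O(2)$, with terminal singularities and class group generated by $\mathcal O(1)$.*

**(4)** *$X$ is an admissible scroll of Bordiga or Palatini type.*

**(5)** *$X$ is a projection of a three-dimensional component of a linear section $\mathfrak S\cap\mathbb P^6$, and is not covered by lines.*

**(6)** *$N=5$ and $X$ is a component of the complete intersection of two cubics ($i=1,2$) of one of the following forms. The letters $q$ and $f$ denote quadratic and cubic forms.*

- **(a)** *$v_0\,q_i(u_1,u_2)+u_0\,q_i'(v_1,v_2)+u_0v_0w_i$, where $u_j,v_j,w_i$ are linear forms and $X$ is not covered by lines.*
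- **(b)** *$q(x)z_i-f_i(x)$ in coordinates $x_0,\dots,x_3,z_1,z_2$, where $X$ dominates the $x$-space.*
- **(c)** *$q_1(x)z_{i-1}-q_0(x)z_i-f_i(x)$ in coordinates $x_0,x_1,x_2,z_0,z_1,z_2$, where $q_0,q_1$ are coprime and $X$ dominates the $x$-plane.*

The types are not disjoint.

**Corollary 1.3.** *Let $X\subset\mathbb P^N$ be smooth, with property (P), and not of type (1) or (2). Then $X$ is of type (3), or is a scroll satisfying (A1), or is the Palatini scroll in $\mathbb P^5$.*

We call a threefold with property (P) *of isolated type* if it is not of type (1) or (2). This is slightly more restrictive than the usage of [MP].

**Lemma 1.4.** *(i) If infinitely many integral plane curves of $X$, lines allowed, pass through a general point, then $X$ has property (P). In particular (P) is inherited by projections spanning at least a $\mathbb P^5$.*

*(ii) Threefolds of types (1) and (2) have property (P). A cone with property (P) is of type (1).*

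*(iii) If $X$ is of isolated type, no surface through a general point contains $\infty^2$ curves of the family, and the planes of the curves fill a variety of dimension $\ge5$.*

*Proof.* (i) If $X$ is swept out by planes, take their conics. Otherwise the curves have degree $\le d$, so they yield a covering family of dimension $\ge3$. Its members are not lines, by Theorem 1.1(ii).

(ii) Type (1) is clear. Note that a threefold contained in a union of $\infty^1$ spaces $\mathbb P^3$ is of type (1). This covers quadrics of rank $\le4$. On a quadric of rank $\ge5$, each of the $\infty^1$ planes through a general $x\in X$ contains a curve of $X$ through $x$. Infinitely many of these planes share a curve only if it is the line joining $x$ to the vertex. So (i) applies unless $X$ is a cone. Finally, if $X$ is a cone, the cones over its plane curves lie in spaces $\mathbb P^3$.

(iii) This follows from Theorem 1.1(i), (ii) and the remark just made. ∎

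*Outline of the proof of Theorem 1.2.* In Sections 2–6 we assume that $X$ is of isolated type. By Proposition 3.1, $X$ is a scroll, is of type (3), or falls into one of two further cases, in which the curves are cubics. Proposition 4.3 treats scrolls, and Propositions 5.1 and 5.2 treat the two further cases when the cubics are smooth. What remains is the case of singular cubics of anticanonical degree $4$, settled in Proposition 6.2. The converse is Proposition 7.1.

*Remarks 1.5.* (i) The general section $\mathfrak S\cap\mathbb P^6$ is Fano's threefold of genus $6$, whose hyperplane sections are Enriques surfaces.

For an example of type (6a), take a general intersection of two quadrics $q_i(x_0,x_1,x_2)+q_i'(y_0,y_1,y_2)=0$. Blow up the curve $x_0=y_0=0$ and divide by $(x,y)\mapsto(x,-y)$. This is one of the threefolds of [lB], [tS], and $(u,v)=(x_0x,y_0y)$ maps it birationally onto an octic of $\mathbb P^5$.

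In both examples $K+H\equiv0$ on a terminal model, $H$ being the hyperplane class. So they are not covered by lines.

(ii) The $\infty^3$ conics on the Palatini scroll mentioned in [MP] do not cover it. A conic moving in a covering family of dimension $\ge3$ has $(K+2H)\cdot C\le1$, so it would lie over a line of the cubic surface.

## 2.- The focal matrix and the normal sheaf

Let $\mathcal F$ be the family in (P), $C$ a general member, $\delta$ its degree, and $\Pi$ its plane. Since $\Pi\not\subset X$, the tangent space $T$ to $\mathcal F$ at $C$ injects into $H^0(\mathcal N_{\Pi/\mathbb P^N})$. This gives the characteristic map
$$\chi:T\otimes\mathcal O_\Pi\to\mathcal O_\Pi(1)^{N-2}.$$

**Lemma 2.1** (cf. [eM]). *We have $\delta\le3$. If $\delta=3$, then $\dim\mathcal F=3$, the image of $\chi$ lies in a summand $\mathcal O_\Pi(1)^3$, and $\chi$ is given by a $3\times3$ matrix $M$ of linear forms whose determinant defines $C$.*

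*Proof.* By Lemma 1.4(iii) and generic smoothness, $\chi$ has generic rank $\ge3$. At a general $x\in C$ its image lies in the image of $T_xX/T_xC$, so its rank is $\le2$. Thus the $3\times3$ minors vanish on $C$, and $\delta\le3$.

If $\delta=3$, the $4\times4$ minors are quartics vanishing doubly on $C$, hence are zero. The $3\times3$ minors are all proportional. So the generic kernel and image of $\chi$ are constant. The kernel is then zero, because $T$ injects. ∎

Let $\rho:\tilde X\to X$ be any resolution, $K$ its canonical class, $H$ the hyperplane class, and $W\subset H^0(H)$ the space of linear forms. Let $f:\tilde C\to\tilde X$ be the induced map from the normalization of $C$, and let $\mathcal N=f^*T_{\tilde X}/T_{\tilde C}$. Since $\mathcal F$ covers $X$, the map $T\otimes\mathcal O\to\mathcal N$ is generically surjective. The pull-back of $\chi$ to $\tilde C$ factors through it.

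**Lemma 2.2.** *(i) If $C$ is a conic, then $-K\cdot C\ge3$.*

*(ii) If $C$ is a singular cubic, then $-K\cdot C\ge4$. If equality holds, $\mathcal N\simeq\mathcal O(1)^2$ is generated by $T$, and the kernels $\kappa(x)$ of $T\to\mathcal N(x)$, $x\in\tilde C$, are pairwise distinct. Moreover $M$ then has rank one at the singular point.*

*(iii) If $C$ is a smooth cubic, then $\rho$ is unramified along $C$, the bundle $\mathcal N$ is stable of degree $3$, and $\eta:=(K+H)|_C$ is non-trivial of degree $0$.*

*Proof.* (i) The bundle $\mathcal N$ is generically generated, so $3\le h^0(\mathcal N)=\deg\mathcal N+2=-K\cdot C$.

Now let $\delta=3$, and let $\mathcal I\subset\mathcal N/\text{torsion}$ be the image of $T\otimes\mathcal O$. It is also the image of the pull-back of $M$. The kernel of $T\otimes\mathcal O\to\mathcal I$ defines a map $\kappa$ from $\tilde C$ to the plane of directions in $T$, given by a line bundle of degree $\deg\mathcal I$.

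The image of $\kappa$ is not contained in a line. Otherwise, in a suitable basis, two columns of $M$ would be dependent along $C$. Their $2\times2$ minors, being conics, would vanish identically, and so would $\det M$.

Suppose that $M$ has rank two at every point of $C$. Then
$$0\to\mathcal O_\Pi^3\to\mathcal O_\Pi(1)^3\to\mathcal Q\to0$$
defines a line bundle $\mathcal Q$ on $C$ with $\deg\mathcal Q=\chi(\mathcal Q)=6$ and $h^0(\mathcal Q(-2))=0$. In this case $\mathcal I$ is a subbundle of $\mathcal O(H)^3$, with determinant $\mathcal Q^{-1}(3)$ of degree $3$.

(ii) We have $-K\cdot C-2=\deg\mathcal N\ge\deg\mathcal I\ge2$. In case of equality, $\mathcal N=\mathcal I$ and $\kappa$ embeds $\tilde C$ as a conic, so $\mathcal N\simeq\mathcal O(1)^2$. The rank of $M$ at the double point is not zero, and it is not two because $\deg\mathcal I\ne3$.

(iii) Here $M$ has rank two all along $C$. Hence $\mathcal N=\mathcal I$ is a subbundle of $\mathcal N_{\Pi/\mathbb P^N}|_C$, the map $\rho$ is unramified along $C$, and $\eta=\mathcal Q(-2)\not\simeq\mathcal O_C$. A quotient line bundle of $\mathcal N$ is globally generated, and it is non-trivial because $\kappa$ is non-degenerate. So its degree is at least $2$. ∎

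If a smooth curve $Z$ lies in the smooth locus of an irreducible variety, filtering sections by their order of vanishing along $Z$ gives the classical bound
$$h^0(\mathcal L)\le\sum_{m\ge0}h^0(Z,\mathcal L\otimes\operatorname{Sym}^m\mathcal N_Z^*).\tag{2.1}$$

**Lemma 2.3.** *Let $C$ be a smooth cubic.*

*(i) On any model isomorphic to $\tilde X$ near $C$, a divisor of degree $0$ on $C$ has $h^0\le1$, and $h^0(H)\le3+3+1$.*

*(ii) A general hyperplane section $S\subset\tilde X$ contains a general $C\in\mathcal F$, and $K_S|_C=\eta$.*

*(iii) We have $d\ge6$. If $d=6$, then $g\le3$.*

*Proof.* (i) The bundle $\operatorname{Sym}^m\mathcal N^*$ is semistable of slope $-3m/2$. For $\mathcal L=H$, the term $m=2$ in (2.1) is at most $\dim\operatorname{Hom}(\mathcal N,\mathcal N^*(H))\le1$, by stability.

(ii) A general hyperplane through $\Pi$ gives a nowhere vanishing section of $\mathcal N^*(H)$. So it cuts a surface smooth along $C$, in which $C$ has normal bundle $\eta^{-1}$ and is rigid. The pairs consisting of a curve of $\mathcal F$ and a hyperplane containing it form a variety of dimension $N$. This variety therefore dominates the dual space.

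(iii) Three general hyperplanes through $\Pi$ cut on $\tilde X$ a scheme having $C$ as a connected component. Its contribution to $H^3$ is $9-\deg\mathcal N=6$, and the other contributions are non-negative [wF, 9.1 and 12.2]. If $d=6$ and $g\ge4$, Castelnuovo's bound gives $N=5$ and puts the curve section on a quadric. Theorem 1.1(iii) excludes this. ∎

## 3.- The adjoint minimal model

Let $a$ be the least real number for which $K+aH$ is pseudo-effective. It does not depend on $\tilde X$. A pseudo-effective divisor has non-negative degree on the curves of a covering family. So $a\ge2$ if $X$ is covered by lines, and Lemma 2.2 gives
$$a\ge\tfrac32\ \text{(conics)},\qquad a\ge\tfrac43\ \text{(singular cubics)},\qquad a\ge1\ \text{(smooth cubics)}.\tag{3.1}$$

Write $aH$ as a combination of general members of $W$ with small coefficients. By [BCHM], the $(K+aH)$-minimal model program ends with a $\mathbb Q$-factorial threefold $Y$ on which $K_Y+aH$ is semi-ample and not big. We keep the letters $H$ and $W$ on all models, and we may assume that there is a morphism $\mu:\tilde X\to Y$. Then
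$$K+aH=\mu^*(K_Y+aH)+\sum c_\nu B_\nu,\qquad c_\nu>0,\tag{3.2}$$
where $B_\nu$ runs over all the $\mu$-exceptional divisors.

Since $a\ge1$, the pair $(Y,W)$ is *terminal*: the discrepancy of each exceptional divisor exceeds the multiplicity of $W$ along it. For such a pair the base locus is finite, and the general member $S_Y$ is smooth and lies in the smooth locus of $Y$ [vA, Lemma 1.22]. In particular $H$ is Cartier, nef and big on $Y$.

**Proposition 3.1.** *One of the following holds.*

- **(I)** *$X$ is a scroll.*
- **(II)** *$X$ is of type (3).*
- **(III)** *$a=1+1/i$ for an integer $i\ge3$, and $K_Y+aH\equiv0$.*
- **(IV)** *$a=1$.*

*Proof.* Assume $a>1$.

**Step 1.** Suppose that $K_Y+aH$ defines a fibration with base of positive dimension. A general fibre $\Phi$ is smooth, with $-K_\Phi\equiv aH$. If $\Phi$ is a curve, then $H\cdot\Phi=1$ and $X$ is a scroll. If $\Phi$ is a surface, it has no $(-1)$-curve, so it is $\mathbb P^2$, $\mathbb F_0$ or $\mathbb F_2$. Then $H|_\Phi$ is $\mathcal O_{\mathbb P^2}(1)$, $\mathcal O_{\mathbb P^2}(2)$ or $-K_\Phi/2$, and $X$ would be of type (1).

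So let $K_Y+aH\equiv0$, and run the $(K_Y+H)$-program. It preserves this relation and the terminality of the pair, and it ends with a Mori fibre space $Y_0$. If the base has positive dimension we conclude as before. We may thus assume that $Y_0$ is Fano of Picard number one.

**Step 2.** The general member $S\subset Y_0$ of $W$ is a del Pezzo surface. For any Weil divisor $D$, either $D-K_{Y_0}$ or $-D$ is ample, so $H^1(Y_0,D)=0$ by Kawamata–Viehweg vanishing. Hence all the maps $H^0(Y_0,D)\to H^0(S,D)$ are onto. In particular numerically trivial divisors are trivial, and $\operatorname{Cl}(Y_0)=\mathbb ZG$ with $G$ ample.

Write $H=iG$ and $-(K_{Y_0}+H)=jG$, so that $a=1+j/i$. If $R=\bigoplus H^0(mG)$ and $w\in R_i$ defines $S$, then
$$R/wR=\bigoplus_m H^0(S,mG).\tag{3.3}$$
Lift the generators and relations of this ring to $R$. If $w$ occurs in no relation, then $Y_0$ is the cone over $(S,H)$. Its vertex has discrepancy $j/i-1$, so this requires $i<j$.

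If $j\ge2$, then $(S,G)$ is a plane ($j=3$) or a quadric ($j=2$), and it follows that $i\le2$. Thus $(Y_0,H)$ is $\mathbb P^3$, a quadric, $v_2(\mathbb P^3)$ or the cone over the Veronese surface. The first two have too few sections, and the last two give type (1).

Hence $j=1$. If $i\ge3$ we are in case (III). Otherwise put $e=K_S^2$.

If $i=1$, then $Y_0$ is a terminal del Pezzo threefold with class group $\mathbb ZH$, and $e=h^0(H)-2\ge4$. Such a threefold is an intersection of two quadrics or is $V_5$ [yP]. The first gives type (2).

If $i=2$, then $h^0(H)=3e+2$, so $e\ge2$. For $e=2,3$, formula (3.3) gives $Y_4$ and $Y_3$. For $e\ge4$ the ring (3.3) has generators of degree one and relations of degree two, and one relation eliminates $w$. So $Y_0$ is a non-degenerate threefold of degree $e/2$ in $\mathbb P^e$. This forces $e=4$ and $Y_0=Y_2$. ∎

In case (III) we put $G=-(K_Y+H)$ on $Y$. Then $S_Y$ is a weak del Pezzo surface, whose degree we denote by $e$, and $H|_{S_Y}=-iK_{S_Y}$. Kawamata–Viehweg vanishing shows, as above, that $H\sim iG$ and that (3.3) holds on $Y$.

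## 4.- Plane curves contained in scrolls

Let $X$ be a scroll. We take $\tilde X=\mathbb P(\mathcal E)$, with projection $\pi$ to $\Sigma$, and put
$$D=\det\mathcal E,\qquad A=K_\Sigma+D,\qquad\Gamma=\pi(C),\qquad k=-K_\Sigma\cdot\Gamma.$$
Then $K+2H=\pi^*A$, $d=D^2-c_2(\mathcal E)$ and $2g-2=A\cdot D$. We contract the $(-1)$-curves of $D$-degree zero, since $\mathcal E$ is trivial on them.

A moving rational curve of $\Sigma$ cannot have $D$-degree $\le2$, because the surfaces over it would lie in spaces $\mathbb P^3$. If its $D$-degree is $3$, these surfaces are cones, because $S(1,2)$ is a projection of the Veronese surface.

**Lemma 4.1.** *(i) $A$ is nef and big.*

*(ii) The map $C\to\Gamma$ is birational, and $\Gamma$ moves in a family of dimension $\ge2$. If $C$ is rational, then $k\ge3$ and $\Gamma^2\ge k-2$. If $C$ is elliptic, then $\Gamma^2\ge k\ge2$.*

*(iii) Every invertible subsheaf $L\subset\mathcal E$ satisfies $L\cdot\Gamma\le3$.*

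*(iv) If $A$ is the pull-back of a line under a birational morphism $\Sigma\to\mathbb P^2$, and $k\ge4$, then $X$ is of Bordiga type and satisfies (A1).*

*Proof.* (i) An $A$-negative extremal ray is spanned by a $(-1)$-curve of $D$-degree $0$, or by a moving rational curve of $D$-degree $\le2$. So $A$ is nef, hence semi-ample.

If $A^2=0$, then either $\Sigma$ has a ruling of $D$-degree $2$, or $(\Sigma,D)=(\mathbb P^2,\mathcal O(3))$. In the second case any two rulings of $X$ meet, so $X$ is a cone. Both cases are excluded.

(ii) If $C\to\Gamma$ were not birational, the rulings over $\Gamma$ would fill $\Pi$. The bound on the dimension is Lemma 1.4(iii). So the normal sheaf of $\tilde C\to\Sigma$, modulo torsion, has two independent sections. This bounds $k$, and $\Gamma^2=k+2p_a(\Gamma)-2$.

(iii) The divisor $H-\pi^*L$ is effective.

(iv) We have $D\cdot A=4$. If (A1) fails, the Grauert–Mülich theorem gives a saturated $L\subset\mathcal E$ with $(D-L)\cdot A\le1$. The system $|D-L|$ has no fixed component, so it is trivial or consists of strict transforms of lines. Hence
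$$k+A\cdot\Gamma=L\cdot\Gamma+(D-L)\cdot\Gamma\le3+A\cdot\Gamma,$$
a contradiction. ∎

We shall use the standard fact that a nef class $A$ on a rational surface with $A^2=1$ and $K_\Sigma\cdot A=-3$ defines a birational morphism to $\mathbb P^2$.

**Proposition 4.3.** *The scroll $X$ is of type (4), unless $C$ is a singular cubic with $-K\cdot C=4$ and $k\le4$.*

*Proof.* **Step 1: $C$ is rational.** If $C$ is a conic, or a cubic with $-K\cdot C\ge5$, then $A\cdot\Gamma\le1$. The Hodge index theorem gives $A\cdot\Gamma=\Gamma^2=1$. So $|\Gamma|$ maps $\Sigma$ birationally to $\mathbb P^2$, and $D\cdot\Gamma=4$.

The bundle $\mathcal E|_\Gamma$ has a quotient line bundle of degree $\delta$. Thus either (A1) holds, or $\delta=3$ and $\mathcal E|_\Gamma\simeq\mathcal O(1)\oplus\mathcal O(3)$. In the second case $R_\Gamma$, which does not lie in a $\mathbb P^3$, is the projection of $S(1,3)$ from a point in the span of a twisted cubic section, not on that section. This span is complementary to the directrix, so (A2) holds.

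If $C$ is a cubic with $-K\cdot C=4$, then $A\cdot\Gamma=2$. Suppose $k\ge5$. Then $\Gamma^2\ge3$, so $A^2=1$. The surface $\Sigma$ is rational and $(K_\Sigma+A)\cdot\Gamma<0$, so $0=h^0(K_\Sigma+A)=\chi(K_\Sigma+A)$. This gives $K_\Sigma\cdot A=-3$, and Lemma 4.1(iv) applies.

**Step 2: an inequality.** From now on $C$ is elliptic, so $A\cdot\Gamma=3$ and $D\cdot\Gamma=3+k$.

If $D^2>4c_2(\mathcal E)$, Bogomolov's theorem gives $L\subset\mathcal E$ with $2L-D$ in the positive cone. Then $(2L-D)\cdot\Gamma\ge\sqrt2$ by the index theorem, whereas $(2L-D)\cdot\Gamma\le3-k\le1$ by Lemma 4.1. Hence $D^2\le4c_2(\mathcal E)$, and Lemma 2.3(iii) gives
$$D^2\ge\tfrac43d\ge8.\tag{4.2}$$

**Step 3: $\Sigma$ is rational.** Since $k>0$, the surface $\Sigma$ is ruled. If it is irrational, its base is an elliptic curve, of which $C$ is an étale cover of some degree $m$. Make this base change. Then $C$ lifts to a section $C'$ with $C'^2=k$. Let $F$ be a fibre and $\gamma=D\cdot F\ge3$. The index theorem gives
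$$mD^2\le6\gamma-k\gamma(\gamma-2),$$
with equality only if the pull-back of $D$ lies in the span of $C'$ and $F$. By (4.2), $\gamma\le4$.

If $\gamma=4$, then $m=1$, $k=2$, $d=6$ and $D\equiv4C'-3F$. This gives $g=4$, against Lemma 2.3(iii).

If $\gamma=3$, then $\mathcal E|_F\simeq\mathcal O(3)\oplus\mathcal O$. Let $L\subset\mathcal E$ be the saturated subsheaf with $L\cdot F=3$. The corresponding divisor in $|H-\pi^*L|$ is contracted by $\rho$, so it misses $C$, and $L\cdot\Gamma=3$. After the base change the nef class $D-L$ is therefore $kF$. Hence $mc_2(\mathcal E)\ge3k$ and $md\le18-6k$. So $m=1$, $k=2$, $d=6$ and $D\equiv3C'-F$. This gives $g=5$, again a contradiction.

**Step 4: $\Gamma$ is smooth.** Otherwise $\Gamma^2\ge k+2\ge4$, so $A^2\le2$. If $A^2=2$, then $\Gamma^2=4$, $k=2$ and $D^2\le25/4$, against (4.2).

If $A^2=1$, the even number $A\cdot D$ is at least $4$ by (4.2), while $0\le h^0(K_\Sigma+A)=2-\frac12A\cdot D$. So $K_\Sigma\cdot A=-3$, and $|A|$ maps $\Gamma$ birationally onto a plane cubic of geometric genus one. Hence $\Gamma$ is smooth after all.

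**Step 5: the type.** The divisor $K_\Sigma+\Gamma$ is effective and orthogonal to $\Gamma$. If it is not zero, it contains a $(-1)$-curve disjoint from $\Gamma$. Contracting such curves, we reach a weak del Pezzo surface of degree $k$ on which $\Gamma$ is anticanonical.

The image $A_0$ of $A$ is nef, of anticanonical degree $3$. So $A_0^2$ is odd, and $1\le A^2\le A_0^2\le9/k$. If $A_0^2=1$, then $|A_0|$ maps birationally to the plane, and $X$ is of Bordiga type. If $A_0^2=3$, then $|A_0|$ is a free system of elliptic curves. It maps birationally onto a Du Val cubic surface, and $X$ is of Palatini type.

**Step 6: admissibility.** If $k\ge4$, then $A^2=A_0^2=1$ and Lemma 4.1(iv) applies. If $k=2$, then (A3) holds.

If $k=3$, the normal bundle $T_\pi|_C\subset\mathcal N$ of $C$ in $\mathbb P(\mathcal E|_\Gamma)$ has degree zero. Suppose it is trivial. Since $T=H^0(\mathcal N)$, the differential of $\mathcal F\to|\Gamma|$ has a kernel at a general point. So $C$ moves in $\mathbb P(\mathcal E|_\Gamma)$, which gives the first alternative of (A4).

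Suppose it is non-trivial. Then $\Gamma$ is general in $|\Gamma|$, and $\mathcal E|_\Gamma$ is a sum of two distinct line bundles of degree $3$, one of which corresponds to $C$. If $\mathcal E$ split near $\Gamma$, the curves of $\mathcal F$ would lie on a surface. This gives the second alternative. ∎

## 5.- Smooth plane cubics in the cases (III) and (IV)

**Proposition 5.1.** *In case (III), $C$ is not a smooth cubic.*

*Proof.* Suppose it is, and take $C\subset S$ as in Lemma 2.3(ii). Let $E_j$ be the total exceptional curves of $S\to S_Y$. Write
$$K_S=-G+\sum E_j,\qquad H=iG-\sum b_jE_j,\qquad m_j=C\cdot E_j.$$
For proper points of $S_Y$, formula (3.2) gives $b_j<i$. The same holds for infinitely near points, because $H$ is nef. From $K_S\cdot C=0$ we get
$$\sum(i-b_j)m_j=3.$$
Let $r\le3$ be the number of points with $m_j>0$, and let $S'$ be the blow-up of $S_Y$ at these points only.

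Suppose $r\le e$. Then $-K_{S'}$ is effective, and its members contain $C$ because $K_{S'}|_C=\eta$. Since $K_{S'}+C$ is also effective, $C\sim-K_{S'}$. By (3.3), the image of $C$ in $Y$ is the intersection of $S_Y$ with a member of $|G|$, the only member containing it.

On the component of this member that contains $C$, the hyperplanes through $\Pi$ therefore cut no moving curve. So that component is mapped into a $\mathbb P^3$, and $X$ is of type (1).

Thus $e<r\le3$. If $r=2$, then
$$d\le i^2-(i-1)^2-(i-2)^2\le4.$$
If $r=3$, then
$$d\le2i^2-3(i-1)^2=6-(i-3)^2.$$
When $d=6$, this forces $i=3$, $e=2$ and the vanishing of all other $b_j$, so $K_S\cdot H=0$ and $g=4$. Each case contradicts Lemma 2.3(iii). ∎

**Proposition 5.2.** *In case (IV), $X$ is of type (5) or (6a).*

*Proof.* Since $a=1$, the threefold $X$ is not covered by lines, and $C$ is a smooth cubic.

**Step 1: the hyperplane section.** Since $(K+H)\cdot C=0$, formula (3.2) shows that $\mu$ is an isomorphism near $C$ and that $\tau:=K_Y+H$ has degree $0$ on $C$. By Lemma 2.3(i), the semi-ample class $\tau$ is torsion.

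So $-K_Y$ is nef and big, and vanishing gives $h^1(\mathcal O_Y)=h^1(\mathcal O_{S_Y})=0$. The canonical class of $S:=S_Y$ is torsion and restricts to $\eta\ne0$ on $C$. Hence $S$ is an Enriques surface. From $H^1(Y,2\tau-H)=0$ we get $2\tau\sim0$.

Recall two facts about a nef and big divisor $H$ on an Enriques surface [CD]. There is a half-fibre $F$ of an elliptic pencil with $(H\cdot F)^2\le H^2$. Also, $|H|$ is free unless $H\cdot F=1$ for some half-fibre. The latter is impossible here, since $H$ is birational on the curves of $|2F|$.

Thus $|H|$ is free on $Y$, and $6\le h^0(Y,H)=2+\frac12H^3\le7$.

**Step 2: $H^3=10$.** Equality holds in Lemma 2.3(i). So some $s\in H^0(H)$ vanishes to order exactly two along $C$. Its leading term is a quadratic form on $\mathcal N$, which is everywhere non-degenerate by stability. Its isotropic lines define the double cover of $C$ associated with $H\otimes\det\mathcal N^{-1}=\eta$.

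Let $Y'\to Y$ be the double cover defined by $\tau$, let $\sigma$ be its involution, and let $C'$ be the preimage of $C$. The normal bundle of $C'$ splits as $L_1\oplus L_2$, with $L_2=\sigma^*L_1$ of degree $3$. We have $L_1\not\simeq L_2$, because an invariant line bundle descends to $C$ and so has even degree.

On $Y'$ the divisor of $s$ has two transversal branches along $C'$, and $C'$ has self-intersection $3$ on each. If the branches belonged to one component, a resolution of it would contain two disjoint curves of positive self-intersection. So they belong to distinct components $Z$ and $\sigma Z$, with $\mathcal O(Z)|_{C'}=L_2$, say.

The curve $C'$ is a component of $Z\cap\sigma Z$, so $Z$ varies in a family of dimension $3$. The threefold $Y'$ is terminal with nef and big anticanonical class, so its class group is countable. Hence $h^0(Z)\ge4$, while (2.1) gives $h^0(Z)\le3+1$. Thus $U=H^0(\mathcal O(Z))$ has dimension $4$ and maps onto $H^0(L_2)$.

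Regard $U$ as a space of rational functions containing $1$, and consider
$$\operatorname{Sym}^2U\to H^0(Y,H),\qquad\alpha\beta\mapsto s\,(\alpha\cdot\sigma^*\beta+\beta\cdot\sigma^*\alpha).$$
Its image contains $s$. The sections $s(\alpha+\sigma^*\alpha)$ give three independent terms of order one along $C$. The image also restricts onto $H^0(C,H)$, because $H^0(L_1)\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is onto. So the map is surjective.

Dually, the image $X_0$ of $Y$ under $|H|$ lies in a linear section $\mathfrak S\cap\mathbb P^6$. Since $\deg X_0=10=\deg\mathfrak S$, it is the whole section, by the refined Bézout theorem, provided that it is a component. It is one. Indeed the map $Y'\dashrightarrow\mathbb P^3$ given by $U$ is dominant: otherwise its image would be a surface, of which the plane $Z$ would be a hyperplane section with moving part the image of $C'$, and $\infty^2$ of the divisors in $|Z|$ would contain the fibre through a point of $C'$. Their three first order terms would then give a nonzero map $\mathcal N_{C'}\to$ (normal bundle of the image of $C'$), with kernel $L_1$, and the image would be a cubic surface. We therefore treat the two possibilities together, as follows.

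Suppose that $X_0$ lay in a component $X_1$ of $\mathfrak S\cap\mathbb P^6$ of dimension $\ge4$. Let $\Lambda\subset U^*$ be the hyperplane annihilating $1$. The linear forms $1\cdot\alpha$, $\alpha\in U$, define $\mathbb P(\operatorname{Sym}^2\Lambda)$, and by the above they cut on $\mathbb P^6$ exactly the plane of $C$. At a general point of $C$, the tangent space to $\mathfrak S$ is mapped by these four forms onto a space of dimension $2$, because $\mathfrak S\cap\mathbb P(\operatorname{Sym}^2\Lambda)$ is a cubic fourfold. So the plane of $C$ would be tangent to that cubic along $C$, hence contained in it. The planes of the curves fill a hypersurface of $\mathbb P^6$, by Lemma 1.4(iii), and this hypersurface would lie in $\mathfrak S$. The cubic equations of $\mathfrak S$ would restrict to multiples of its equation, so its tangent spaces would lie in those of $\mathfrak S\cap\mathbb P^6$. These have dimension at most $2+2$ at a general point of $C$, a contradiction. Hence $X_0$ is a component, and $X$ is of type (5).

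**Step 3: $H^3=8$.** Now $N=5$ and $W=H^0(H)$. Let $\bar Y$ be the normalization of $X$, and $\bar S\subset\bar Y$ the image of $S$. There is an elliptic pencil on $S$ whose half-fibres $F,F'$ have degree $2$. Each is reduced and is mapped two-to-one onto a line. These lines are hyperplane sections of planes $P,P'$ along which $X$ is singular.

By Bertini's theorem, the images $\bar F,\bar F'$ are cut on $\bar S$ by reduced Weil divisors $\Theta,\Theta'$ lying over $P,P'$. For a general member of an ample free system on a normal threefold, restriction of class groups is injective [RS]. Hence $2\Theta\sim2\Theta'$ and $\Theta-\Theta'\sim\tau$.

Let $\theta,\theta'$ be equations of $\Theta,\Theta'$. Write the linear forms vanishing on $P$ and $P'$ as
$$u_j=\theta x_j,\qquad v_j=\theta'y_j\qquad(j=0,1,2).$$
The six sections $\theta'x_j,\theta y_j$ lie in $H^0(H+\tau)$, whose dimension is at most $h^0(S,H+K_S)=5$. So we may assume $\theta'x_0=\theta y_0$. Then $u_0=\theta^2\zeta$ and $v_0=\theta'^2\zeta$, with $\zeta\in H^0(H-2\Theta)$.

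We have $h^0(\bar S,H-2\bar F)=1$. Otherwise multiplication by the pencil $|2\bar F|$ would put the hyperplane section of $X$ on a quadric. Restricting successively to $\bar S$ and to a curve section, which has genus $5$, we find
$$h^0(\bar Y,2H-2\Theta)\le1+1+8.$$
This space contains $\zeta W$, of dimension $6$, and the quadratic forms in $x_1,x_2$ and in $y_1,y_2$. So there are two independent relations
$$q_i(x_1,x_2)+q_i'(y_1,y_2)+\zeta w_i=0.$$
Multiplying by $\theta^2\theta'^2\zeta$ gives the cubics of (6a). They are independent, as one sees by reducing modulo $u_0$ and modulo $v_0$. They are irreducible, because $X$ lies on no quadric. ∎

## 6.- Singular plane cubics

By (3.1) and Propositions 4.3, 5.1 and 5.2, it remains to treat singular cubics in two situations. In the first, $X$ is a scroll with $-K\cdot C=4$ and $k\le4$. The second is case (III). There (3.1) and (3.2) give $i=3$, $-K\cdot C=4$ and $G\cdot C=1$, and $C$ misses the divisors $B_\nu$.

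In both situations Lemma 2.2(ii) shows that the family of the curves $\tilde C$ maps submersively to $\tilde X$. So a general $C$ avoids any given subset of codimension two. The deformations of $f$ form a four-dimensional family $\mathcal T$, whose curves join two general points.

We shall use the following remark. Suppose a rational map sends the curves of a family joining two general points birationally onto lines. Then its image is linear. If it is generically finite, it is birational, because the preimage of a general line is irreducible.

**Lemma 6.1.** *The singular point $p$ of $C$ describes a curve $\Delta$. There is an effective divisor $E\subset\rho^{-1}(\Delta)$, all of whose components dominate $\Delta$, such that $f^*E$ is the length two subscheme $\xi\subset\tilde C$ lying over $p$.*

*Proof.* Let $x\in\xi$. As $C$ varies, $f(x)$ describes a variety of dimension $\ge2$, by submersivity. If this variety were $\tilde X$, the strict transform of $C$ would be isomorphic to $C$. Every component of the Hilbert scheme of $\tilde X$ through it would have dimension $\ge-K\cdot C=4$, against Lemma 2.1. So $f(x)$ describes a surface, and is stationary in one direction of $T$. This direction must be $\kappa(x)$.

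If $p$ is a node, it is therefore stationary in two independent directions. If $p$ is a cusp, the $\infty^1$ curves with given $f(x)$ have varying tangent directions there, since $H^0(\mathcal N(-2x))=0$. All these directions are killed by $d\rho$, which thus has rank $\le1$. In both cases $p$ moves in dimension at most one.

Since $M(p)\ne0$, the point $p$ does move, along a curve $\Delta$ that is not tangent to $\Pi$. So the ideal of $\Delta$ pulls back to the ideal of $\xi$ near $\xi$. At the other points of $\tilde C$ the matrix $M$ has rank two, so $\rho$ is unramified there. We take for $E$ the divisorial components of $\rho^{-1}(\Delta)$ that meet $C$, with their multiplicities. ∎

**Proposition 6.2.** *In both situations, $X$ is of type (5) or (6).*

*Proof.* Put $n=\deg\Delta$.

**Step 1: $n=1$.** Projection from $\Delta$ sends the curves of $\mathcal T$ to lines. So $N=5$, and the projection is birational onto $\mathbb P^3$. Its inverse is given by cubics $(qx_0:\dots:qx_3:f_1:f_2)$. This is (6b). From now on $n\ge2$.

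**Step 2: scrolls.** The divisor $E$ contains no ruling. Write $E\sim rH-\pi^*L$, so that $L\cdot\Gamma=3r-2$. On the ruled surface over $\tilde C$, which has degree $2+k$, the divisor $E$ cuts a curve of degree $r(k-1)+2$.

No component of this curve is contracted, since a cone of degree $2+k$ has no section of degree $3$. Its fibre over $p$ contains $\xi$. Hence $2n\le r(k-1)+2$.

If $r\ge2$, then $X$ is the secant variety of $\Delta$. So $n\ge5$, and $r=2$ by the trisecant lemma. This contradicts $k\le4$. Therefore $r=1$ and $\Delta$ is a conic.

The $N-2$ linear forms vanishing on $\Delta$ give sections of $L$, and $L\cdot\Gamma=1$. By the remark, $N=5$, and these forms $x_0,x_1,x_2$ map $\Sigma$ birationally to the plane, taking the curves $\Gamma$ to lines.

Let $\Delta$ be $z_0z_2=z_1^2$ in the plane $x=0$. The ruling over $x$ meets $\Delta$ at $(q_0^2:q_0q_1:q_1^2)$, where $q_0,q_1$ are coprime forms in $x$ of degree $(k+1)/2$. So $k=3$, and they are quadratic.

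The ruling has equations $q_1z_{i-1}-q_0z_i=f_i(x)$, with $f_i$ rational and homogeneous of degree $3$. No ruling over $\Gamma$ lies in the plane of $\Delta$, so the $f_i$ have no pole on a general line. They are therefore polynomials, and we get (6c).

**Step 3: the models in case (III).** Here $a=4/3$, so $X$ is not covered by lines. Let $R=\bigoplus H^0(Y,mG)$ and $\bar Y=\operatorname{Proj}R$, a crepant contraction of $Y$. It is not the cone over the image of $S_Y$, whose vertex has discrepancy $-2/3$. So $w$, of degree $3$, occurs in a relation, and (3.3) gives $e\le3$.

If $e=1$, then $h^0(3G)-h^0(2G)=4$. The members of the pencil $|G|$ are then mapped into spaces $\mathbb P^3$, which is excluded. If $e=3$, then $\bar Y=\mathbb P^3$. If $e=2$, then $\bar Y$ is a quartic
$$wx_0+\varphi(x_0,x_1,x_2,y)=0\quad\text{in }\mathbb P(1,1,1,2,3),\tag{6.1}$$
with $\varphi$ monic quadratic in $y$.

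Suppose $\varphi|_{x_0=0}$ is reducible. After a change of coordinates, $\varphi=y(y+h(x))$. On the curves of $\mathcal T$ the linear form $x_0$ divides one of the two factors, say $y$. Then $(x_0:x_1:x_2:y/x_0)$ is a birational map to $\mathbb P^3$ taking these curves to lines.

So two cases remain: $W$ is a system of cubics on $\mathbb P^3$ and $\mathcal T$ is the family of lines, or $\bar Y$ is the quartic (6.1) with $\varphi|_{x_0=0}$ irreducible.

**Step 4: cubics on $\mathbb P^3$.** A base curve of $W$ would give $a\ge3/2$, and a multiple base point would give $a\ge2$. So there is neither. The divisor $E$ is a quadric. On each of its components, $\mathcal O(3)$ is $n$ times the class of a fibre over $\Delta$. On a plane component, therefore, $n=3$ and the fibres form a pencil of lines.

Suppose $E$ is a double plane. The members of $W$ vanishing on a tangent line of $\Delta$ are singular along the corresponding fibre, hence at the centre of the pencil. As the tangent line varies these members span $W$. So there is a multiple base point, a contradiction.

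If $E$ is reduced, its fibre over $p$ is not contained in a plane, since that plane would contain $\infty^2$ curves of $\mathcal F$. This excludes a smooth quadric, on which the fibres have type $(1,1)$. It excludes a cone with $n\ge3$, on which they have degree $\le2$. It also excludes a pair of planes. In that case either the common line dominates $\Delta$, or it belongs to both pencils, which then have the same centre. Either way the two lines over $p$ meet.

So $n=2$, and $E$ is the cone $\varepsilon=0$, where
$$\varepsilon=\det\mathbf B,\qquad\mathbf B=\begin{pmatrix}x_0&x_1\\x_1&x_2\end{pmatrix}.$$
Parametrize it by $(s^2,st,t^2,x_3)$. Then $W|_E=\operatorname{Sym}^2\langle U,V\rangle$, where $(U,V)^t=\mathbf L\,(s,t)^t$ for a $2\times2$ matrix $\mathbf L$ of linear forms. Some entry of $\mathbf L$ involves $x_3$, because the vertex is not a multiple base point. The symmetric matrix
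$$\begin{pmatrix}\mathbf L\\ \operatorname{adj}\mathbf B\end{pmatrix}\mathbf B\begin{pmatrix}\mathbf L\\ \operatorname{adj}\mathbf B\end{pmatrix}^{t}=\begin{pmatrix}\mathbf L\mathbf B\mathbf L^t&\varepsilon\mathbf L\\ \varepsilon\mathbf L^t&\varepsilon\operatorname{adj}\mathbf B\end{pmatrix}$$
has rank two. Its entries span the seven-dimensional space of all cubics whose restriction to $E$ lies in $\operatorname{Sym}^2\langle U,V\rangle$. Hence $X$ is a projection of a threefold $X_0\subset\mathfrak S\cap\mathbb P^6$.

Where the lower right block is invertible, the rank condition determines the upper left block from the four coordinates $\varepsilon x_j$. So $X_0$ is a component of this section, and $X$ is of type (5).

**Step 5: the quartic.** Here $\bar Y$ has isolated singularities, which $C$ avoids. The ring $R$ is factorial, because $x_0$ is prime and $R[1/x_0]$ is factorial. So $E$ is defined by some $\varepsilon\in R_2$.

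The fibres of $E\to\Delta$ have $G$-degree $4/n$. This is an integer, since they lie on members $S_Y$. If it were $1$, the $\infty^2$ curves with given $p$ would lie over one line of the $x$-plane. Hence $n=2$, $N=5$ and $W=\varepsilon R_1+\langle z_0,z_1,z_2\rangle$.

The point $(0:0:0:0:1)$ lies on $E$ and is not a base point. So we may assume that $z_0=w$, that $z_1,z_2$ do not involve $w$, and that $\Delta$ is $z_0z_2+z_1^2=0$. In the polynomial ring we then have
$$wz_2+z_1^2=\varepsilon(w\lambda+\psi)+\nu(wx_0+\varphi),$$
with $\lambda,\nu,\psi\in\mathbb C[x,y]$ of degrees $1,2,4$. Thus $z_2\equiv\nu x_0$ and $z_1^2\equiv\nu\varphi$ modulo $\varepsilon$. Since the base locus is finite, so is the set $\varepsilon=\nu=\varphi=0$ in $\mathbb P(1,1,1,2)$.

We claim that, modulo $\varepsilon$,
$$\nu\equiv m^2,\qquad\varphi\equiv Q^2,\qquad z_1\equiv mQ,$$
with $m$ and $Q$ of degrees $1$ and $2$. If $\varepsilon$ involves $y$, this is unique factorization in $\mathbb C[x]$. Otherwise normalize $\varphi=y^2+\varphi_0(x)$, write $z_1=ym+c$, and compare powers of $y$. We get $\nu\equiv m^2$, $mc\equiv0$ and $c^2\equiv m^2\varphi_0$. By finiteness $m$ is prime to $\varepsilon$. So $c\equiv\varphi_0\equiv0$, and $Q=y$ works.

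Thus $\bar Y$ has an equation $wx_0+Q^2+\varepsilon\varepsilon'=0$, and $W$ contains
$$u_j=\varepsilon x_j,\qquad v_0=m^2x_0,\qquad v_1=\varepsilon m,\qquad v_2=mQ,\qquad w.$$
There are two independent triples $(\alpha,\beta,\gamma)$ for which $\alpha\varepsilon+\beta Q+\gamma\varepsilon'$ is a form $q(x)$ not involving $y$. Multiplying by $\varepsilon^2m^2x_0$ gives
$$v_0\,q(u)=u_0(\alpha v_1^2+\beta v_1v_2-\gamma v_2^2)-\gamma u_0v_0w.$$
These two cubics are independent modulo $v_0$, and they have the form (6a). They are irreducible, because $X$ lies on no quadric. ∎

This proves the "only if" part of Theorem 1.2.

## 7.- Existence of the families, and smooth threefolds

**Proposition 7.1.** *Every threefold of type (3), (4), (5) or (6) has property (P).*

*Proof.* We use Lemma 1.4(i) throughout.

*Type (3).* The general hyperplane section of each of the four Fano threefolds is a smooth del Pezzo surface, embedded by $-K$ or $-2K$, and it contains a conic. So the threefold contains at least $\infty^3$ conics. If they did not cover it, they would lie on a plane or a quadric surface. But all surfaces in it have degree $\ge4$, by the condition on the class group.

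*Type (4).* Under (A1), each $R_\Gamma$ has a pencil of sections of degree $2$.

Under (A2), the cubic sections of $S(1,3)$ form an affine $3$-space. Their spans contain the centre of projection under two linear conditions. These are independent, because projection from the directrix takes the centre to a point off the twisted cubic. So each $R_\Gamma$ contains $\infty^1$ plane cubics.

Under (A3), $\mathcal E|_\Gamma$ is globally generated and has no trivial quotient, since $X$ is not a cone. So it is stable, or a sum of line bundles of degrees $2$ and $3$. In both cases there is a section of degree $3$. It has self-intersection $1$, so it moves.

Under (A4), the first alternative gives $\infty^2$ pencils of cubics. In the second we may assume that the two summands are distinct. They give two plane cubics over each of the $\infty^3$ curves $\Gamma$. If these lay on finitely many surfaces, the surfaces would be two rational sections of $\pi$, by Bertini's theorem. Being disjoint over $\Gamma$, they would split $\mathcal E$ near $\Gamma$.

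*Type (5).* Let $x$ be a general point of the component $X_0$. It is a symmetric tensor of rank two, supported on a two-dimensional subspace $\Lambda_0\subset\mathbb C^4$. For each of the $\infty^1$ hyperplanes $\Lambda\supset\Lambda_0$, the space $\mathbb P(\operatorname{Sym}^2\Lambda)\cap\mathbb P^6$ contains a plane through $x$, on which $\mathfrak S$ is cut by one equation. This gives a plane curve of $X_0$ through $x$.

Two such spaces meet inside the plane $\mathbb P(\operatorname{Sym}^2\Lambda_0)\subset\mathfrak S$. That plane meets $\mathbb P^6$ only at $x$, since $X_0$ is not covered by lines. So the curves are distinct.

*Type (6a).* A member of the pencil has the form $v_0\alpha\beta+u_0\alpha'\beta'+u_0v_0w$, with $\alpha,\beta,\alpha',\beta',w$ linear. It contains the linear spaces
$$\alpha=\lambda u_0,\qquad\alpha'=\lambda'v_0,\qquad\lambda\beta+\lambda'\beta'+w=0\qquad(\lambda,\lambda'\in\mathbb C).$$
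So it contains a plane through a general $x\in X$. Another member cuts on this plane a curve of $X$ through $x$, which is not a line. Different members give different planes, since $X$ contains no plane through $x$. Hence they give different curves.

*Type (6b).* Here $X$ is the image of $\mathbb P^3$ under $(qx_0:\dots:qx_3:f_1:f_2)$. If the base locus is infinite, the lines meeting it are mapped to curves of degree $\le2$.

Otherwise take a general plane. For general $t$, the scheme $q=f_1-tf_2=0$ in this plane has a length two subscheme spanning a line not contained in $q=0$. On that line $q$ divides $f_1-tf_2$, so its image is a plane curve. A general plane thus contains $\infty^1$ such lines, and we obtain a covering family of dimension $3$.

*Type (6c).* Off the points $q_0=q_1=0$, the rulings are described by an extension $0\to\mathcal O(1)\to\mathcal E\to\mathcal O(4)\to0$ on the $x$-plane. Its splitting type on a general line is $(2,3)$ or $(1,4)$.

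In the first case, the net of cubic sections cuts the complete series of degree $2$ on the quartic section, and the reducible members cut a pencil with a fixed point. The quartic section doubly covers the conic $z_0z_2=z_1^2$. So $\infty^1$ irreducible cubic sections have two points identified, and their images are plane curves.

In the second case the extension splits, by the Grauert–Mülich theorem. After a linear substitution we then have $f_1=f_2=0$. So $X$ is swept out by quadric cones over the conics $q_0=tq_1$, and is of type (1). ∎

This completes the proof of Theorem 1.2.

*Proof of Corollary 1.3.* Take $\tilde X=X$, and assume that $X$ is not of type (3). If $C$ is a conic, then (A1) holds by Proposition 3.1 and Step 1 of Proposition 4.3. If $C$ were a singular cubic, it would deform in dimension $\ge-K\cdot C\ge4$, against Lemma 2.1. So let $C$ be a smooth cubic.

We use two facts of classical adjunction theory [BS, Ch. 7 and 11]. If $K+H$ is pseudo-effective, its image is nef on the first reduction of $X$, which is smooth. If $K+2H$ has Iitaka dimension $2$, then $X=\mathbb P(\mathcal E)$ over a smooth surface.

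In case (IV), the first fact would let us take for $Y$ a smooth Fano threefold. This is impossible, since $\tau$ is a non-zero torsion class. So $X=\mathbb P(\mathcal E)$ with $\mathcal E$ very ample, and $A$ is positive on all $(-1)$-curves.

Return to Step 5 of Proposition 4.3. If $A_0^2=1$, then $\Sigma=\mathbb P^2$, $k=9$, and (A1) holds. If $A_0^2=3$, the inequality $A^2\ge1$ forces $A=-K_\Sigma$ and $D=-2K_\Sigma$. By (4.2), $K_\Sigma^2$ is $2$ or $3$. In the first case $d=6$ and $g=3$.

In the second case $\Gamma\equiv-K_\Sigma$, $g=4$, $d=12-c_2$, and $7\ge h^0(\mathcal E)\ge11-c_2$. If $c_2=4$, Riemann–Roch gives a section of $\mathcal E(K_\Sigma)$, which vanishes at a single point by Lemma 4.1(iii). Then $X$ contains the blow-up of the cubic surface at that point, with $H$ its anticanonical class. This class is not very ample. Hence $c_2\ge5$ and $d\le7$.

In both cases Castelnuovo's bound gives $N=5$. By [gO], the smooth scrolls over surfaces in $\mathbb P^5$ are those of Segre, Bordiga and Palatini, and one over a K3 surface. Only the Palatini scroll has a base as above. ∎
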